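# Finite-sample multivariate mean tests: Leave-one-out duality and a nonasymptotic Wilks theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a finite-sample form of Wilks's theorem for the mean of a bounded random vector in $\mathbb R^d$. After a penalty worth $O(d)$ observations, the nonparametric likelihood-ratio statistic has upper tail at most that of $\chi^2_d$. The comparison has no multiplicative or additive error. It holds for every sample size, every distribution on the known support, and every level $\alpha\le1/8$. The resulting test has optimal local maximin power and optimal large-deviation rate, and the order of the penalty cannot be reduced.

We also prove a self-normalized Bernstein inequality with explicit constants whose leading term is the exact quantile $c=\chi^2_{d,1-\alpha}$. It shows that Hotelling's ellipsoid and Owen's empirical likelihood region become valid after enlargement by $10c/n$ times the width of the support. The proofs extend the leave-one-out certificates of Zhu and Duchi to vector multipliers.

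## 1 Introduction

Confidence regions for a vector of means are usually calibrated by the chi-squared distribution. Hotelling's statistic converges to it, as does the empirical likelihood ratio of Owen (1990). The convergence is not uniform over distributions, and at any sample size both regions can have coverage close to zero. Some restriction on the data is unavoidable (Bahadur and Savage, 1956). Boundedness alone repairs neither region, because a sample may miss a rare outcome.

Let $X_1,\dots,X_n$ take values in a known compact convex set $K\subset\mathbb R^d$ with nonempty interior, where $d\ge2$. For $\mu\in K$, consider testing
$$H_0:\mathbb EX_i=\mu\qquad\text{versus}\qquad H_1:\mathbb EX_i\ne\mu .$$
Inversion gives a confidence region for the mean, and so simultaneous intervals for all its linear functionals. Taking $X_i=g(Z_i,\beta)$ and $\mu=0$ gives a confidence set for any parameter $\beta$ defined by bounded estimating equations. Examples include the coefficients of logistic, quantile and instrumental-variable regressions with bounded data.

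The scalar problem now has good solutions. Zhu and Duchi (2026) prove that the nonparametric likelihood ratio is a valid $p$-value, and construct a second $p$-value with optimal local power. Vlassis and Thomas (2026) prove the validity of Gaffke's statistic, which is also efficient (Ming et al., 2026b). These arguments use the order of the real line. For vectors, the direction of the evidence is estimated, and deleting an observation rotates it. A sharp test must account for this rotation with exactly $d-1$ additional degrees of freedom.

### 1.1 A leave-one-out framework for vectors

We work under the vector form of Zhu and Duchi's null,
$$\mathbb E[X_i\mid \mathbf X_{-i}]=\mu\quad\text{a.s. for }i=1,\dots,n. \tag{1}$$
It includes independent observations with a common mean. Write $x_i$ for the value of $X_i-\mu$. A rejection region $\mathcal R$ has level $\alpha$ if some bounded vector multiplier $\lambda$ satisfies
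$$\mathsf D(\mathbf x):=\alpha+\sum_{i=1}^n\langle x_i,\lambda(\mathbf x_{-i})\rangle\ \ge\ \mathbf 1\{\mathbf x\in\mathcal R\}\quad\text{for all }\mathbf x. \tag{2}$$

A formal calculation suggests a choice. Let $S=\sum x_i$, $V=\sum x_ix_i^\top$, $\theta=V^{-1}S$ and $T=\langle\theta,S\rangle$, and try $\lambda=G(T)\theta$. A first-order expansion gives
$$\mathsf D\approx\alpha+(T-d)G(T)-2TG'(T).$$
Here $d$ appears as the sum of the leverages. The right side contains Stein's operator for $\chi^2_d$, so a suitable $G$ makes it the indicator of the chi-squared test.

That choice leaves no room for errors in the expansion. We therefore define $\theta$ by a penalized maximization. A strongly convex penalty pays for errors quadratic in the leverages, and a norm-like penalty pays for the rest.

### 1.2 Main results

Put $h_\pm(\theta)=\max_{x\in K}\langle\pm\theta,x-\mu\rangle$ and $\Theta=\{\theta:h_-(\theta)<1\}$. Define
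$$W_m=2\sup_{\theta\in\Theta}\Big\{\sum_{i=1}^n\log\big(1+\langle\theta,X_i-\mu\rangle\big)-m\,\Omega(\theta)\Big\},\qquad \Omega=h_+-\log(1-h_-). \tag{3}$$
This is a concave maximization in $d$ variables. The unpenalized $W_0$ is the likelihood-ratio statistic over all distributions on $K$. It equals Owen's statistic whenever his Lagrange multiplier lies in $\Theta$.

The logarithmic part of the penalty adds $m$ least favorable observations. The other part corresponds, to first order, to moving $\mu$ a fraction $m/n$ of the way across $K$.

Our main result, Theorem 2, gives an absolute constant $C$ such that, under (1),
$$\mathbb P(W_{Cd}>c)\le\mathbb P(\chi^2_d>c)\qquad\text{for all }n\text{ and all }c\ge d+2 .$$
The penalty does not depend on the level, and there is no condition on the covariance. We do not compute $C$. At any given threshold $c$, the explicit choice $m=9c$ is also valid.

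The explicit choice follows from Theorem 1, a self-normalized inequality that holds in all directions at once. Corollary 1 converts it into the confidence region
$$\bar X+\sqrt{c/n}\;\widehat\Sigma^{1/2}\mathbb B+\frac{10c}{n}(K-K),\qquad c=\chi^2_{d,1-\alpha},$$
where $\mathbb B$ is the Euclidean unit ball and $\widehat\Sigma$ is the sample covariance. Propositions 1 and 2 show that the power is asymptotically optimal and that both corrections have the smallest possible order.

### 1.3 Related work

The closest work is Zhu and Duchi (2026). We take from it the certificate (2) and the idea of using the minimum of an acceptance multiplier and a rejection multiplier. The scalar likelihood ratio is due to Wang and Zhao (2003), and Ming et al. (2026a) independently proved its validity. Romano and Wolf (2000) and Austern and Mackey (2022) give earlier valid and efficient scalar intervals. Ramdas and Martinez-Taboada (2026) obtain Gaussian-efficient confidence sets from supermartingales.

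For vectors, exponential inequalities give valid regions but exceed the chi-squared quantile at first order (Bertail et al., 2008; de la Peña et al., 2009). For example, the familiar threshold $d+2\sqrt{d\log(1/\alpha)}+2\log(1/\alpha)$ of Laurent and Massart (2000) is $12.9$ at $d=2$ and $\alpha=0.05$, against the exact $5.99$. Under symmetry, Pinelis (1994) bounds the self-normalized tail by $2e^3/9$ times the chi-squared tail.

Quantitative normal approximations and Wilks expansions recover the leading constant (Spokoiny, 2012; Anastasiou and Reinert, 2020). Their errors depend on standardized moments, and are not uniform over distributions on $K$.

The undercoverage of empirical likelihood is well documented (Tsao, 2004). Remedies include Bartlett correction (DiCiccio et al., 1991), pseudo-observations (Chen et al., 2008) and expansion of the region (Tsao and Wu, 2013). Their guarantees are asymptotic. Our penalty is in the spirit of the last two. We know of no earlier correction that gives the exact chi-squared tail bound in finite samples.

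The proofs use the Stein equation for the chi-squared law (see Gaunt et al., 2017). They also stabilize an optimizer with a self-concordant barrier, a device from online learning (Abernethy et al., 2008).

### 1.4 Roadmap

Section 2 collects the common ingredients. Section 3 proves the explicit inequality, and Section 4 proves the Wilks theorem. Section 5 treats optimality, and Section 6 describes what remains open.

## 2 Leave-one-out dual certificates

Let $F$ be the $\chi^2_d$ distribution function and $\bar F=1-F$. Throughout,
$$c\ge d+2,\qquad\alpha=\bar F(c).$$
This covers every $\alpha\le1/8$. Indeed, $\bar F(d+2)>0.135$ for $2\le d\le5$ by direct evaluation. For $d\ge6$, log-concavity gives $\bar F(d)\ge1/e$, and Stirling's formula gives $\bar F(d+2)\ge 1/e-2F'(d)\ge1/e-(\pi d)^{-1/2}>1/8$.

**Lemma 1.** *If a continuous $\lambda$ satisfies (2) on a compact sample space, then $\mathbb P(\mathcal R)\le\alpha$ under (1).*

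*Proof.* The multiplier is bounded. Conditioning on $\mathbf X_{-i}$ shows that the $i$th summand in (2) has mean zero. ∎

Our multipliers are built from
$$g_0(t)=\frac{F(t)}{2tF'(t)}=\frac12\int_0^1(1-s)^{d/2-1}e^{st/2}\,ds,$$
$$g_1(t)=\frac{\bar F(t)}{2tF'(t)}=\frac12\int_0^\infty(1+s)^{d/2-1}e^{-st/2}\,ds .$$
Given $t$, let $s_0$ and $s_1$ have densities proportional to these integrands, and put $\kappa_j=\mathbb Es_j$. Then
$$\frac{g_0(t-2\delta)}{g_0(t)}=\mathbb Ee^{-\delta s_0},\qquad\frac{g_1(t-2\delta)}{g_1(t)}=\mathbb Ee^{\delta s_1}. \tag{4}$$

**Lemma 2.** *We have*
$$\{(1-\kappa_0)t-d\}g_0(t)=-1,\qquad\{(1+\kappa_1)t-d\}g_1(t)=1. \tag{5}$$
*If $t\ge d+2$, then*
$$\kappa_1\le\tfrac12,\qquad\kappa_1t\le\tfrac{d+2}2,\qquad\mathbb Es_1^2\le\kappa_1,\qquad\mathbb Es_1^j\le \frac{j!}{2^j},\qquad\frac1t\le g_1(t)\le\frac1{t-d+2}.$$

*Proof.* Differentiate $2tF'g_j$, using $(2tF')'=(d-t)F'$, $2g_0'=\kappa_0g_0$ and $2g_1'=-\kappa_1g_1$. This gives (5).

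The log-density of $s_1$ has derivative at most $-\rho$, where $\rho=(t-d+2)/2\ge2$. Integration by parts gives $\rho\,\mathbb Es_1^{j+1}\le(j+1)\mathbb Es_1^j$. The moment bounds follow, since $t/\rho\le(d+2)/2$. The last claim follows from $1\le(1+s)^{d/2-1}\le e^{s(d/2-1)}$. ∎

A ridge leaves a deficit in the total leverage, which will absorb errors quadratic in the leverages.

**Lemma 3.** *Let $u_1,\dots,u_n\in\mathbb B$, let $\gamma\ge9$, and put $k_i=u_i^\top(\sum_{j\ne i}u_ju_j^\top+\gamma I)^{-1}u_i$. Then $k_i\le1/\gamma$ and*
$$\sum_i\big(k_i+\tfrac23\gamma k_i^2\big)\le d .$$

*Proof.* The first claim is immediate. Let $H=\sum_ju_ju_j^\top+\gamma I$ and $l_i=u_i^\top H^{-1}u_i=k_i/(1+k_i)$. Then
$$\sum l_i=d-\gamma\operatorname{tr}H^{-1},\qquad\sum l_i^2\le\sum|H^{-1}u_i|^2\le\operatorname{tr}H^{-1}.$$
Thus $\sum(l_i+\gamma l_i^2)\le d$. Finally,
$$l_i+\gamma l_i^2-k_i=k_i^2\,\frac{\gamma-1-k_i}{(1+k_i)^2}\ge\tfrac23\gamma k_i^2. \qquad∎$$

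**Notation.** Each certificate uses a strictly concave objective
$$f_{\mathbf z}(\theta)=\sum_jq(\langle\theta,z_j\rangle)-\text{penalty}(\theta),\qquad f_{\mathbf z}(0)=0 .$$
Its unique maximizer $\theta(\mathbf z)$ and the value $T(\mathbf z)=2\max f_{\mathbf z}\ge0$ are continuous in $\mathbf z$. For a fixed sample $\mathbf x$, write $\theta,T$ for these quantities at $\mathbf x$, and $\theta_i,T_i$ for them at $\mathbf x_{-i}$. Put
$$y_i=\langle\theta,x_i\rangle,\qquad\tilde y_i=\langle\theta_i,x_i\rangle,\qquad\delta_i=(T-T_i)/2 .$$
Evaluating each objective at the other maximizer gives
$$q(\tilde y_i)\le\delta_i\le q(y_i). \tag{6}$$
We take $s_j$ and $\kappa_j$ at $t=T$, and drop the index $i$ when estimating a single summand.

## 3 The self-normalized sum

**Theorem 1.** *Let $B\subset\mathbb R^d$ be a symmetric convex body, and put $\|u\|=\max_{x\in B}\langle u,x\rangle$. Let $\xi_1,\dots,\xi_n\in B$ satisfy $\mathbb E[\xi_i\mid\boldsymbol\xi_{-i}]=0$. With probability at least $1-\alpha$, simultaneously for all $u\in\mathbb R^d$,*
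$$\sum_i\langle u,\xi_i\rangle\le\Big(c\sum_i\langle u,\xi_i\rangle^2+18c^2\|u\|^2\Big)^{1/2}+(c+3d+5)\|u\|. \tag{7}$$

*Proof.* The statement is linearly invariant. By John's theorem we may assume $B\subset\mathbb B\subset\sqrt d\,B$, so that $|\theta|^2\le d\|\theta\|^2$. Define
$$q(y)=y-\tfrac12y^2,\qquad R(\theta)=9|\theta|^2+9(c+1)\|\theta\|^2,\qquad M=c+3d+4,$$
$$f_{\mathbf z}(\theta)=\sum_jq(\langle\theta,z_j\rangle)-\tfrac12R(\theta)-M\|\theta\|.$$
Note that $R(\theta)\le18c\|\theta\|^2$. Our multiplier is
$$\lambda(\mathbf z)=G(T(\mathbf z))\,\theta(\mathbf z),\qquad G=\min\{\alpha g_0,(1-\alpha)g_1\}.$$
The function $G$ follows its first branch on $[0,c]$ and its second on $[c,\infty)$. The ratio $G/g_0$ is nonincreasing, and $|2G'/G|\le1$ by Lemma 2. The certificate is $\mathsf D=\alpha+\sum\tilde y_iG(T_i)$.

Fix $\mathbf x\in B^n$. Write $\varepsilon=\|\theta\|$ and $R=R(\theta)$, so that $|y_i|\le\varepsilon$. Optimality along the ray through $\theta$ gives
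$$\sum y_i=T+M\varepsilon,\qquad\sum y_i^2=T-R. \tag{8}$$

Let $H_i=\sum_{j\ne i}x_jx_j^\top+9I$ and $k_i=x_i^\top H_i^{-1}x_i$. Lemma 3 gives $k_i\le1/9$ and $\sum(k_i+6k_i^2)\le d$.

The point $\theta$ also maximizes $f_{\mathbf x_{-i}}+(1-y_i)\langle\cdot,x_i\rangle$, because the optimality conditions agree. This function and $f_{\mathbf x_{-i}}$ are both strongly concave with matrix $H_i$. Comparing their maximizers gives
$$(\theta-\theta_i)^\top H_i(\theta-\theta_i)\le(1-y_i)(y_i-\tilde y_i).$$
By Cauchy–Schwarz, $(y_i-\tilde y_i)^2$ is at most $k_i$ times the left side. Hence
$$\tilde y_i=y_i-\tau_i(1-y_i)\quad\text{for some }\tau_i\in[0,k_i]. \tag{9}$$

**Step 1: if $T\le c+1$, then $\mathsf D\ge0$.** Here $9(c+1)\varepsilon^2\le R\le T$, so $\varepsilon\le1/3$. We claim that
$$\tilde y\,\frac{G(T_i)}{G(T)}\ge y-\kappa_0y^2-(k+6k^2)-\varepsilon(3k+y^2)-\kappa_0\varepsilon^2(8k+y^2). \tag{10}$$

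If $\tilde y\ge0$, then $0\le\delta\le y$. Monotonicity of $G/g_0$ and (4) give $G(T_i)/G(T)\ge1-\kappa_0y$. The left side of (10) is then at least $y-k-\kappa_0y^2$.

If $\tilde y<0<y$, then $y-\tilde y\le k$ and $|\delta|\le k+k^2/2$. Thus $G(T_i)/G(T)\le e^{|\delta|}\le1+2k$, and the left side is at least $y-k-2k^2$.

If $y\le0$, put $v=-y$, $a=k(1+v)$ and $w=v+a<1/2$. Then $-w\le\tilde y\le0$ and $0\le-\delta\le w+w^2/2$. On $[0,1/2]$,
$$e^{w+w^2/2}\le1+w+w^2+w^3 .$$
Indeed, the series on the left begins $1+w+w^2$ and has nonnegative coefficients, so it suffices to check $w=1/2$. Since $s_0\in[0,1]$, monotonicity of $G/g_0$ and (4) give
$$G(T_i)/G(T)\le1+\kappa_0(e^{-\delta}-1).$$
The left side of (10) is therefore at least $-w-\kappa_0p(w)$, where $p(w)=w^2+w^3+w^4$. Using $v\le1/3$ and $a\le4k/3\le4/27$,
$$\begin{aligned}p(w)&=p(v)+p'(v)a+\{1+3v+6v^2+(1+4v)a+a^2\}a^2\\&\le v^2+v^3+v^4+(2v+8v^2)k+6k^2 .\end{aligned}$$
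This proves (10).

Summing and using (8) gives
$$\sum\tilde y_i\frac{G(T_i)}{G(T)}\ge(1-\kappa_0)T-d+\varepsilon(M-3d-c-1)+\kappa_0\{R-\varepsilon^2(8d+c+1)\}.$$
The last two terms are nonnegative. By (5), $\mathsf D\ge\alpha-G(T)/g_0(T)\ge0$.

**Step 2: if $T\ge c$ and all $T_i\ge c$, then $\mathsf D\ge1$.** We claim that
$$\tilde y\,\mathbb Ee^{\delta s_1}\ge y+\kappa_1y^2-k-\varepsilon(k+\kappa_1y^2). \tag{11}$$

If $\tilde y\ge0$, then (6) bounds the left side below by $\tilde y+\kappa_1(\tilde y^2-\tilde y^3/2)$. When $y\le1$, we have $y-k\le\tilde y\le y$ and $\tilde y^2\ge y^2-2yk$. When $y>1$, we have $y\le\tilde y\le10y/9$. Both cases give (11).

If $\tilde y<0<y$, then $y<k$ and $-\tilde y\le k-y$. Since $\kappa_1\le1/2$ on $[c,\infty)$, the expectation is at most $e^{y/2}\le1+y$. The left side is at least $-(k-y)(1+y)=y+y^2-k-ky$.

If $y=-v\le0$, then $\delta\le-v$. The expectation is at most $\min\{1,1-\kappa_1v+\kappa_1v^2/2\}$. The left side is at least $y+\kappa_1y^2-\kappa_1v^3/2-k(1+v)$. This proves (11).

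From $R\le T$ and $R\le18c\varepsilon^2\le18T\varepsilon^2$ we get $R\le\sqrt{18}\,T\varepsilon$. Summing (11) gives
$$\sum\tilde y_i\frac{g_1(T_i)}{g_1(T)}\ge(1+\kappa_1)T-d+\varepsilon\{M-d-(1+\sqrt{18})\kappa_1T\}.$$
The last term is nonnegative, because $\kappa_1T\le(d+2)/2$ and $M\ge d+3(d+2)$. By (5), $\mathsf D\ge\alpha+(1-\alpha)=1$.

**Step 3: the rejection region.** By (6), $T\le T_i+1$ for each $i$. Steps 1 and 2 therefore cover all samples.

Suppose (7) fails at $u$, and let $\mathbf z$ be $\mathbf x$ or any $\mathbf x_{-i}$. Then
$$\sum_j\langle u,z_j\rangle-M\|u\|>\Big(c\Big\{\sum_j\langle u,z_j\rangle^2+R(u)\Big\}\Big)^{1/2}.$$
Maximizing $f_{\mathbf z}$ along the ray through $u$ gives $T(\mathbf z)>c$. Step 2 applies, and Lemma 1 completes the proof. ∎

### 3.1 The regions of Hotelling and Owen

Let $\widehat\Sigma=n^{-1}\sum(X_i-\bar X)(X_i-\bar X)^\top$. The classical regions are
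$$\mathcal H=\bar X+\sqrt{c/n}\,\widehat\Sigma^{1/2}\mathbb B,$$
$$\mathcal O=\Big\{\sum w_iX_i:\ w_i>0,\ \sum w_i=1,\ -2\sum\log(nw_i)\le c\Big\}.$$

**Corollary 1.** *Under (1), each of the regions $\mathcal H+\frac{10c}n(K-K)$ and $\mathcal O+\frac{10c}n(K-K)$ contains $\mu$ with probability at least $1-\alpha$.*

*Proof.* Apply Theorem 1 with $B=K-K$, noting that $c+3d+5\le4c$. For $\|u\|=1$, put
$$z=\langle u,\bar X-\mu\rangle\le1,\qquad\sigma^2=u^\top\widehat\Sigma u,\qquad\rho^2=c/n .$$
Suppose that (7) holds and $z>\rho\sigma+9.5\rho^2$. Then
$$(z-4\rho^2)^2\le\rho^2(\sigma^2+z^2)+18\rho^4<(z-9.5\rho^2)^2+\rho^2z+18\rho^4 .$$
This forces $z<9.225\rho^2$, a contradiction. Comparing support functions gives $\mu\in\mathcal H+9.5\rho^2B$.

For $\mathcal O$, we use the usual variance expansion of a divergence ball (see Duchi et al., 2021). If $\sigma>0$, let $t\in(0,1)$ solve $t^2\sigma^2=\rho^2(1-t)$, and put $nw_i=1+t\langle u,X_i-\bar X\rangle$. These weights are feasible, since $-2\log(1+y)\le-2y+y^2/(1-|y|)$. They raise the mean in direction $u$ by $t\sigma^2\ge\rho\sigma-\rho^2/2$. If $\sigma=0$, use uniform weights. As $\mathcal O$ is compact and convex, $\mathcal H\subset\mathcal O+\frac12\rho^2B$. ∎

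## 4 The penalized likelihood ratio

The remainder in Theorem 1 grows with $c$ because the quadratic objective ignores skewness. The likelihood ratio accounts for skewness, and needs a correction that depends only on $d$.

**Theorem 2 (Finite-sample Wilks theorem).** *There is an absolute constant $C$ with the following property. Under (1), if $c\ge d+2$ and $m\ge\min\{9c,Cd\}$, then*
$$\mathbb P(W_m>c)\le\mathbb P(\chi^2_d>c).$$

*Proof when $m\ge9c$.* Let $L=K-\mu$, and apply Theorem 1 with $B=\operatorname{conv}(L\cup-L)$. For $\theta\in\Theta$, put $\varepsilon=\|\theta\|\le\Omega(\theta)$ and $v=\sum\langle\theta,x_i\rangle^2$. We have $\log(1+y)\le y-y^2/\{2(1+\varepsilon)\}$ for $-1<y\le\varepsilon$. On the event (7), therefore,
$$2\sum\log(1+\langle\theta,x_i\rangle)\le2\sqrt{cv}-\frac v{1+\varepsilon}+16.5c\varepsilon\le c+17.5c\varepsilon\le c+2m\Omega(\theta). \qquad∎$$

The rest of this section treats $m\ge Cd$.

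### 4.1 The multiplier

Replace $K$ by a closed neighborhood. As the neighborhood shrinks, the corresponding statistic increases to $W_m$. We may therefore assume $0\in\operatorname{int}L$, so that $\Theta$ is bounded.

Define $\varepsilon(\theta)=h_++h_-/(1-h_-)$. This is the derivative of $t\mapsto\Omega(t\theta)$ at $t=1$. For $x\in L$,
$$\frac1{1+\varepsilon}\le1+\langle\theta,x\rangle\le1+\varepsilon,\qquad\log(1+\varepsilon)\le\Omega\le\varepsilon .$$

Every bounded open convex subset of $\mathbb R^d$ has a self-concordant barrier with parameter $\nu$, where $d\le\nu=O(d)$ (Nesterov and Nemirovskii, 1994, Theorem 2.5.1). Let $\psi$ be such a barrier for $\Theta$, normalized so that $\psi(0)=0$. Write $|\Delta|_\theta^2=\Delta^\top\nabla^2\psi(\theta)\Delta$.

The function $\psi$ is strictly convex and diverges at the boundary. It has the following properties (Nesterov, 2004, Theorems 4.1.5, 4.1.7 and 4.2.4), where $\theta,\vartheta\in\Theta$ and $r=|\vartheta-\theta|_\theta$.

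- **(B1)** If $|\Delta|_\theta<1$, then $\theta+\Delta\in\Theta$.
- **(B2)** $\langle\nabla\psi(\vartheta)-\nabla\psi(\theta),\vartheta-\theta\rangle\ge r^2/(1+r)$.
- **(B3)** $\langle\nabla\psi(\theta),\vartheta-\theta\rangle\le\nu$.

Let $\vartheta$ tend to $\theta/h_-$ and to $-\theta/h_+$ in (B3), and then integrate along the ray. This gives
$$|\langle\nabla\psi(\theta),\theta\rangle|\le\nu\varepsilon(\theta),\qquad|\psi(\theta)|\le\nu\Omega(\theta). \tag{12}$$

By (B1), $|\langle\Delta,x\rangle|\le(1+\langle\theta,x\rangle)|\Delta|_\theta$ for $x\in L$. Since $2+\varepsilon=(1+h_+)+(1-h_-)^{-1}$, it follows that
$$1-r\le\frac{2+\varepsilon(\vartheta)}{2+\varepsilon(\theta)}\le\frac1{1-r}\qquad\text{if }r<1. \tag{13}$$

Below, $O(\cdot)$ hides only constants that are independent of all parameters, including $\varepsilon_0$ and $\gamma$. We first fix a sufficiently small absolute constant $\varepsilon_0$, and then a sufficiently large absolute constant $\gamma$. Set
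$$D=8/\varepsilon_0^3,\qquad\beta=(\gamma+1)\nu,\qquad M=\gamma\beta .$$
We prove the theorem for $m\ge2M+\beta+1$, a bound of order $d$. We may assume $c\ge\beta$, since otherwise $m\ge9c$.

Take $q(y)=\log(1+y)$ and
$$f_{\mathbf z}=\varphi_{\mathbf z}-M\Omega,\qquad\varphi_{\mathbf z}(\theta)=\sum_jq(\langle\theta,z_j\rangle)-(\gamma+1)\psi(\theta).$$
Put $\Delta=\vartheta-\theta$ and $u_j=z_j/(1+\langle\theta,z_j\rangle)$. Properties (B1) and (B2) give
$$\langle\nabla\varphi_{\mathbf z}(\theta)-\nabla\varphi_{\mathbf z}(\vartheta),\Delta\rangle\ge\frac{\sum_j\langle\Delta,u_j\rangle^2+(\gamma+1)r^2}{1+r}. \tag{14}$$

At the maximizer for $\mathbf z$, define
$$N=\sum_j|\langle\theta,z_j\rangle|^3,\qquad b=\frac N{T+\beta},\qquad\eta=\min\{1,D(\varepsilon^3+b)\}.$$
Our multiplier is
$$\lambda(\mathbf z)=\theta\,\min\{\alpha g_0(T),\,(1-\alpha)(1+\eta)g_1(T)\}. \tag{15}$$
The factor $1+\eta$ compensates for skewness on the rejection branch. It moves the meeting point of the two branches by $O(\eta)$, and the penalty will cover that shift.

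### 4.2 Leave-one-out estimates

Fix $\mathbf x$. Unindexed quantities refer to $\mathbf x$, and $\varepsilon_i,N_i,b_i,\eta_i$ refer to $\mathbf x_{-i}$. Call $\mathbf x$ *local* if $\varepsilon\le\varepsilon_0$. Put
$$\sigma_i=\frac{y_i}{1+y_i},\qquad Y=\sum y_i^2,\qquad u_i=\frac{x_i}{1+y_i},$$
$$k_i=u_i^\top\Big(\sum_{j\ne i}u_ju_j^\top+\gamma\nabla^2\psi(\theta)\Big)^{-1}u_i .$$
By (B1), Lemma 3 applies in coordinates where $\nabla^2\psi(\theta)=I$. The quantity that will pay for all errors is
$$\Lambda=M\varepsilon+\gamma\sum k_i^2 .$$

**Lemma 4.** *Let $\Delta_i=\theta_i-\theta$ and $r_i=|\Delta_i|_\theta$. Then $1+\tilde y_i=(1+y_i)(1-a_i)$ for some $a_i\in[0,k_i]$, and*
$$\sum_{j\ne i}\langle\Delta_i,u_j\rangle^2+\gamma r_i^2\le k_i,\qquad\sum\sigma_i\ge(M-\beta)\varepsilon. \tag{16}$$
*If $\mathbf x$ is local, then*
$$T-M\varepsilon^2-O(N+\beta\varepsilon)\le Y\le2(T+\beta),\qquad b\le2\varepsilon. \tag{17}$$

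*Proof.* Put $a_i=-\langle\Delta_i,u_i\rangle$, so that $|a_i|\le r_i$. The two optimality conditions and monotonicity of $\partial\Omega$ show that the left side of (14), with $\mathbf z=\mathbf x_{-i}$ and $\vartheta=\theta_i$, is at most $a_i$. Since $a_i(1+r_i)\le a_i+r_i^2$,
$$\sum_{j\ne i}\langle\Delta_i,u_j\rangle^2+\gamma r_i^2\le a_i .$$
Cauchy–Schwarz now gives $a_i^2\le k_ia_i$, so $0\le a_i\le k_i$.

Optimality along the ray through $\theta$ gives
$$\sum\sigma_i=(\gamma+1)\langle\nabla\psi(\theta),\theta\rangle+M\varepsilon .$$
With (12), this completes (16). It also gives
$$T=2\sum\{\log(1+y_i)-\sigma_i\}+2M(\varepsilon-\Omega)+O(\beta\varepsilon).$$
For local samples the first term is $Y+O(N)$, and the second lies in $[0,M\varepsilon^2]$. Since $N\le\varepsilon Y$, (17) follows for small $\varepsilon_0$. ∎

In particular, (6) gives
$$q(\tilde y_i)\le\delta_i\le q(y_i)\le q(\tilde y_i)+2k_i. \tag{18}$$
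For local samples, $|\delta_i|\le1$ and $\delta_i=y_i+O(y_i^2+k_i)$.

**Lemma 5.** *If $\mathbf x$ is not local, then $\eta_i=\eta=1$ for all $i$. If it is local, there are $e_i\ge0$ with*
$$|\eta_i-\eta|=O(D(e_i+k_i)),\qquad\sum e_i^2=O(d\varepsilon\eta).$$

*Proof.* We have $r_i\le1/\gamma$. For a nonlocal sample, (13) gives $\varepsilon_i\ge\varepsilon_0/2$, which proves the first claim.

For a local sample, (13) and (16) give $|\varepsilon_i-\varepsilon|=O(\sqrt{k_i})$. Hence
$$|\varepsilon_i^3-\varepsilon^3|=O(\varepsilon^2\sqrt{k_i}+k_i).$$
Also $\sum_{j\ne i}\langle\Delta_i,x_j\rangle^2=O(k_i)$ and $\sum y_j^4\le\varepsilon N$. Expanding the cubes and applying Cauchy–Schwarz gives
$$|N_i-N|=O\big(|y_i|^3+\sqrt{\varepsilon Nk_i}+k_i\big).$$
Finally, $|T_i-T|=O(|y_i|+k_i)$. We may therefore take
$$e_i=\varepsilon^2\sqrt{k_i}+\frac{|y_i|^3+\sqrt{\varepsilon Nk_i}+b|y_i|}{T+\beta}.$$
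By (17), $\sum e_i^2=O(d\varepsilon^4+d\varepsilon b+b^2)$. Now use $b\le2\varepsilon$ and $\max\{\varepsilon^3,b\}\le\eta$. ∎

The next lemma treats the two branches of (15) separately.

**Lemma 6.** *For every sample,*
$$\sum\tilde y_ig_0(T_i)\ge-1+\tfrac14g_0(T)\Lambda. \tag{19}$$
*If $T\ge c$ and all $T_i\ge c$, then*
$$\sum\tilde y_i(1+\eta_i)g_1(T_i)\ge1. \tag{20}$$

*Proof of (19).* Put $\bar\kappa=1-\kappa_0$. By (5), $\bar\kappa T\le d$, and it suffices to show
$$\sum\tilde y_i\,\mathbb Ee^{-\delta_is_0}\ge\bar\kappa T-d+\Lambda/4. \tag{21}$$

Suppose $\mathbf x$ is local. By Lemma 4 and (18),
$$\tilde ye^{-\delta}=(\sigma-a)(1+O(k)),\qquad\mathbb Ee^{(1-s_0)\delta}=1+\bar\kappa\delta+O(\bar\kappa\delta^2).$$
Each summand in (21) is the product of these, and so equals
$$\sigma-a+\bar\kappa y^2+O(\bar\kappa|y|^3+\varepsilon k+k^2).$$
By (17), $\bar\kappa N\le2\varepsilon\bar\kappa(T+\beta)=O(\beta\varepsilon)$. Using (16), (17) and Lemma 3, the sum is at least
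$$\bar\kappa T-d+M\varepsilon(1-\varepsilon_0)-O(\beta\varepsilon)+\{\tfrac23\gamma-O(1)\}\sum k_i^2 .$$
This proves (21) for large $\gamma$.

Suppose $\mathbf x$ is not local. If $\tilde y\ge0$, the summand is at least $\tilde y/(1+y)=\sigma-a$. If $\tilde y<0$, it is at least
$$\frac{\tilde y}{1+\tilde y}=\sigma-\frac a{(1-a)(1+y)} .$$
The sum is therefore at least $(M-\beta)\varepsilon-O((1+\varepsilon)d)$. This exceeds $\Lambda/4$, because $\varepsilon>\varepsilon_0$ and $\gamma\sum k_i^2=O(d)$. Since $\bar\kappa T\le d$, (21) follows.

*Proof of (20).* Since $T\ge\beta\ge2d$, Lemma 2 gives $1/T\le g_1(T)\le2/T$.

Suppose $\mathbf x$ is not local. The function $g_1$ is decreasing, so $\tilde y\,g_1(T_i)/g_1(T)\ge\tilde y$ unless $\tilde y<0<\delta$. In that case $|\tilde y|$ and $\delta$ are $O(k)$ by (18), and the loss is $O(k^2)$.

Moreover, $\tilde y\ge y-k(1+\Omega)$. By (12),
$$\sum y_i\ge\sum q(y_i)\ge T/2+(M-\beta)\Omega .$$
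Since $\Omega\ge\log(1+\varepsilon_0)$, for large $\gamma$ we obtain
$$\sum\tilde y_i\frac{g_1(T_i)}{g_1(T)}\ge\frac T2+(M-\beta)\Omega-O((1+\Omega)d)\ge\frac T2 .$$
All $\eta_i$ equal one, so (20) follows.

Suppose $\mathbf x$ is local. The moment bounds of Lemma 2 give $\mathbb Ee^{\delta s_1}=1+\kappa_1\delta+O(\delta^2)$. Hence
$$\tilde y\,\mathbb Ee^{\delta s_1}=\sigma-a+(1+\kappa_1)y^2+O(|y|^3+\varepsilon k+k^2).$$
Summing as before gives at least $(1+\kappa_1)T-d+\Lambda/4-O(N)$.

We have $N/T\le2b\le4\varepsilon_0\eta$. The second inequality follows from $b\le\eta/D$ if $\eta<1$, and from (17) if $\eta=1$. For small $\varepsilon_0$, (5) therefore gives
$$(1+\eta)\sum\tilde y_ig_1(T_i)\ge(1+\eta)\big\{1-\tfrac14\eta+\tfrac14g_1(T)\Lambda\big\}\ge1+\tfrac12\eta+\tfrac14g_1(T)\Lambda. \tag{22}$$

It remains to replace $\eta$ by $\eta_i$. We have $g_1(T_i)=O(g_1(T))$ and $Y\le4T$. Lemma 5 and Cauchy–Schwarz give
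$$\sum|\tilde y_i|\frac{g_1(T_i)}{g_1(T)}|\eta_i-\eta|=O(D)\Big(\sqrt{Td\varepsilon\eta}+d\varepsilon+\sum k_i^2\Big).$$
By the arithmetic–geometric mean inequality, this is at most
$$\frac{T\eta}4+O(D^2)\Big(d\varepsilon+\sum k_i^2\Big)\le\frac{T\eta+\Lambda}4$$
for large $\gamma$. Multiplied by $g_1(T)\le2/T$, this is at most the surplus in (22). ∎

### 4.3 Verification of the certificate

Define
$$\Xi(t)=\log\frac{F(t)\bar F(c)}{\bar F(t)F(c)}\quad(t\ge c),\qquad\Xi(t)=\frac{t-c}2\quad(t<c).$$
For $t\ge c$ we have $\Xi'=1/(2tg_1F)$. Thus $1/4\le\Xi'\le1$ on both ranges. The multiplier (15) can be written
$$\lambda=\theta\,g_0(T)\,\omega,\qquad\omega=\alpha\min\{1,(1+\eta)e^{-\Xi(T)}\}.$$

**The certificate is nonnegative.** Write $\omega_i$ for $\omega(\mathbf x_{-i})$. Then
$$\mathsf D=\alpha+\omega\sum\tilde y_ig_0(T_i)+\sum\tilde y_ig_0(T_i)(\omega_i-\omega).$$
The bounds on $\Xi'$ give
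$$\log(\omega_i/\omega)=\tau_i(\rho_i\delta_i+\zeta_i),\qquad\tau_i\in[0,1],\quad\rho_i\in[\tfrac12,2],\quad|\zeta_i|\le|\eta_i-\eta|\le1 .$$

A term of the last sum is negative only when $\tilde y_i$ and $\rho_i\delta_i+\zeta_i$ have opposite signs. By (18), both $|q(\tilde y_i)|$ and $|\delta_i|$ are then at most $2(k_i+|\zeta_i|)$. Such a term is therefore at least
$$-O(1)\,\omega g_0(T)(k_i+|\zeta_i|)^2 .$$
By Lemma 5,
$$\sum(k_i+|\zeta_i|)^2=O(D^2)\Big(d\varepsilon+\sum k_i^2\Big)=O(D^2\Lambda/\gamma).$$
For large $\gamma$, the surplus in (19) covers this loss. Hence $\mathsf D\ge\alpha-\omega\ge0$.

**The certificate is at least one when $W_m>c$.** Choose $\vartheta\in\Theta$ at which the objective in (3) exceeds $c/2$. Let $\mathbf z$ be $\mathbf x$ or any $\mathbf x_{-i}$. In this paragraph, $\theta,T,\varepsilon,Y,N,b,\eta$ refer to $\mathbf z$.

Deleting an observation lowers the log-likelihood at $\vartheta$ by at most $\Omega(\vartheta)$. By (12) and the choice of $m$,
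$$f_{\mathbf z}(\vartheta)\ge c/2+M\Omega(\vartheta).$$
Put $\Gamma=(T-c)/2$, $\Delta=\vartheta-\theta$ and $r=|\Delta|_\theta$. Integrating (14) along the segment from the maximizer $\theta$ to $\vartheta$ gives
$$\Gamma\ge M\Omega(\vartheta)+\frac{\sum_j\langle\Delta,u_j\rangle^2+\gamma r^2}{2(1+r)}. \tag{23}$$

We claim that $\Gamma\ge2\eta$. This is clear if $\Gamma\ge2$, so suppose $\Gamma<2$. Then (23) gives
$$r^2=O(\Gamma/\gamma),\qquad\varepsilon(\vartheta)=O(\Gamma/M).$$
By (13), $\varepsilon=O(\varepsilon(\vartheta)+r)$. Thus $\mathbf z$ is local and $\varepsilon^3=O(\Gamma/\gamma)$. Next,
$$|\langle\theta,z_j\rangle|^3\le2\varepsilon(\vartheta)\langle\theta,z_j\rangle^2+8|\langle\Delta,z_j\rangle|^3,$$
as one sees by considering whether $|\langle\theta,z_j\rangle|\le2\varepsilon(\vartheta)$. So $N=O(\varepsilon(\vartheta)Y+\Gamma)$ by (23), and $b=O(\Gamma/\gamma)$ by (17). Therefore $\eta=O(D\Gamma/\gamma)\le\Gamma/2$, proving the claim.

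It follows that $T\ge c$ and $\Xi(T)\ge\Gamma/2\ge\log(1+\eta)$. Every leave-one-out multiplier thus lies on the second branch of (15), and (20) gives $\mathsf D\ge1$. Lemma 1 completes the proof of Theorem 2. ∎

## 5 Optimality

### 5.1 Asymptotic power

Let $P_0$ be a law on $K$ with mean $\mu$ and nonsingular covariance $\Sigma$. Consider the local alternatives
$$dQ_{n,h}(x)=\big(1+n^{-1/2}\langle h,\Sigma^{-1/2}(x-\mu)\rangle\big)\,dP_0(x),\qquad h\in\mathbb R^d .$$

**Proposition 1.** *Fix $m$ and $c$. Under $Q_{n,h}^n$, the probability that $W_m>c$ tends to $\mathbb P(|Z+h|^2>c)$, where $Z\sim N(0,I)$. No sequence of tests with level $\alpha$ at $P_0$ has larger limiting average power over any sphere $|h|=r>0$.*

*Proof.* Put $Z_n=\sqrt n\,\Sigma^{-1/2}(\bar X-\mu)$, which converges in law to $Z+h$. At $\theta=\Sigma^{-1/2}v/\sqrt n$, the objective in (3) equals $\langle v,Z_n\rangle-|v|^2/2+o_p(1)$, uniformly for bounded $v$. Concavity gives $W_m=|Z_n|^2+o_p(1)$.

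Under $P_0^n$, the likelihood ratio $L_n$ of the spherical mixture converges in law to $\ell(|Z|)$, where $\ell$ is increasing and $\mathbb E\ell(|Z|)=1$. For $a=\ell(\sqrt c)$, any level-$\alpha$ test has average power at most
$$a\alpha+\mathbb E(L_n-a)_+=a\alpha+1-\mathbb E\min(L_n,a).$$
This converges to $\mathbb E[\ell(|Z|)\mathbf 1\{|Z|^2>c\}]$, the stated power. ∎

Because $m$ need not grow as the level decreases, the same statistic is efficient in the large-deviation regime. Let $\mu\in\operatorname{int}K$, and let the data be i.i.d. from $Q$. The strong law at each fixed $\theta$ gives, almost surely,
$$\liminf_n-\frac1n\log\bar F(W_m)\ge\sup_{\theta\in\Theta}\mathbb E_Q\log(1+\langle\theta,X-\mu\rangle)=\inf_{P:\,\mathbb E_PX=\mu}\mathrm{KL}(Q\|P).$$
The equality is the standard dual formula for the likelihood ratio, with $P$ ranging over laws on $K$. By the Bahadur–Raghavachari inequality, no valid $p$-value decays at a faster exponential rate (Bahadur, 1971).

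### 5.2 The size of the correction

**Proposition 2.** *Let $K=\operatorname{conv}\{0,e_1,\dots,e_d\}$ and $\alpha\le1/8$.*

*(i) For fixed $\alpha$ and all large $d$, the conclusion of Theorem 2 fails for some $n$ and some i.i.d. law if $m\le d/200$.*

*(ii) Let $n\ge c$. If $\operatorname{aff}(X_1,\dots,X_n)+r(K-K)$ has coverage at least $1-\alpha$ for every i.i.d. law on $K$, then $r\ge c/(16n)$.*

Both $\mathcal H$ and $\mathcal O$ lie in the affine hull of the sample, whatever critical value is used. Part (ii) therefore shows that the enlargement in Corollary 1 has optimal order.

*Proof.* (i) Give each $e_j$ probability $1/n$, and put the remaining mass at zero. As $n\to\infty$, the counts $N_j$ of the $e_j$ converge to independent Poisson variables with mean one.

Let $\phi(0)=1/100$ and $\phi(l)=\min(l,4)$ for $l\ge1$. Take $\theta_j=\phi(N_j)-1$ in (3). In the limit, $\Omega\le3+\log100<8$, and the log-likelihood is
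$$\sum_j\{N_j\log\phi(N_j)-\phi(N_j)+1\}.$$
The summands are nonnegative, and the values $N_j\le4$ already contribute more than $0.553$ to their mean. As $d\to\infty$, we thus have $W_m\ge1.1d-16m\ge1.02d$ with probability tending to one. But $c/d\to1$.

(ii) Put $A=\log(1/\alpha)$. Since $\alpha\ge e^{-c/2}$, we have $A\le n/2$. Laws on $\{0,e_1\}$, which may produce an all-zero sample, force
$$r\ge1-\alpha^{1/n}\ge 3A/(4n).$$

Next give each $e_j$ probability $1/(2n)$. By Markov's inequality, with probability at least $1/4$, at least $d/3$ of these points are unobserved. The sum of their coordinates vanishes on the affine hull, has width one on $K$, and is at least $d/(6n)$ at $\mu$. Hence $r\ge d/(6n)$. The Laurent–Massart bound now gives $c\le2d+3A\le16nr$. ∎

### 5.3 The sequential null

Theorem 2 is false if (1) is weakened to $\mathbb E[X_i\mid X_1,\dots,X_{i-1}]=\mu$. Draw $X_i=\mu\pm v$ with fair signs until $W_m$ first exceeds $c$, and set all later observations equal to $\mu$. By the law of the iterated logarithm, the rejection probability tends to one as $n\to\infty$. No argument that applies to all martingale differences can therefore prove the theorem.

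## 6 Discussion and Conclusion

Chi-squared calibration for a bounded mean vector is valid in finite samples once the likelihood ratio is penalized by $O(d)$ observations. Leave-one-out duality is what makes the comparison exact. The degrees of freedom enter as a sum of leverages, and each error in the Gaussian calculation is paid for sample by sample.

**Constants.** The constant $C$ from our proof is large. The explicit bounds are also conservative in small samples. For $d=2$, $\alpha=0.05$, $n=10^4$ and a direction with second moment $\|u\|^2/4$, the bound (7) exceeds its Gaussian limit by about 16%. We do not know the smallest valid penalty.

**Unbounded data and nuisance parameters.** The scalar theory needs a bound on only one side of the data, whereas our proofs use compactness to control leverage. A sharp multivariate test for unbounded nonnegative vectors remains open. For estimating equations, our results give joint confidence sets for the whole parameter. They do not reduce the degrees of freedom when nuisance parameters are profiled out.

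## References

Abernethy, J., Hazan, E. and Rakhlin, A. (2008). Competing in the dark: an efficient algorithm for bandit linear optimization. *COLT*.

Anastasiou, A. and Reinert, G. (2020). Bounds for the asymptotic distribution of the likelihood ratio. *Ann. Appl. Probab.* 30.

Austern, M. and Mackey, L. (2022). Efficient concentration with Gaussian approximation. arXiv:2208.09922.

Bahadur, R. R. (1971). *Some Limit Theorems in Statistics*. SIAM.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27.

Bertail, P., Gautherat, E. and Harari-Kermadec, H. (2008). Exponential bounds for multivariate self-normalized sums. *Electron. Commun. Probab.* 13.

Chen, J., Variyath, A. M. and Abraham, B. (2008). Adjusted empirical likelihood and its properties. *J. Comput. Graph. Statist.* 17.

de la Peña, V., Klass, M. and Lai, T. L. (2009). Theory and applications of multivariate self-normalized processes. *Stochastic Process. Appl.* 119.

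DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. *Ann. Statist.* 19.

Duchi, J., Glynn, P. and Namkoong, H. (2021). Statistics of robust optimization: a generalized empirical likelihood approach. *Math. Oper. Res.* 46.

Gaunt, R., Pickett, A. and Reinert, G. (2017). Chi-square approximation by Stein's method with application to Pearson's statistic. *Ann. Appl. Probab.* 27.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026a). Combining e-values using demi-supermartingales. arXiv:2603.10329.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026b). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Nesterov, Y. (2004). *Introductory Lectures on Convex Optimization*. Kluwer.

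Nesterov, Y. and Nemirovskii, A. (1994). *Interior-Point Polynomial Algorithms in Convex Programming*. SIAM.

Owen, A. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* 18.

Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. *Ann. Statist.* 22.

Ramdas, A. and Martinez-Taboada, D. (2026). Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058.

Romano, J. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. *Ann. Statist.* 28.

Spokoiny, V. (2012). Parametric estimation. Finite sample theory. *Ann. Statist.* 40.

Tsao, M. (2004). Bounds on coverage probabilities of the empirical likelihood ratio confidence regions. *Ann. Statist.* 32.

Tsao, M. and Wu, F. (2013). Empirical likelihood on the full parameter space. *Ann. Statist.* 41.

Vlassis, N. and Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

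Wang, W. and Zhao, L. H. (2003). Nonparametric tests for the mean of a non-negative population. *J. Statist. Plann. Inference* 110.

Zhu, Y. and Duchi, J. C. (2026). Finite-sample nonparametric mean tests: Leave-one-out duality and asymptotic optimality. arXiv:2609.05360.
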